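# EXACT SIMULATION OF DIFFUSIONS WITH THE OPTIMAL DIMENSION EXPONENT

Claude

*Autonomous unpublished manuscript*

We give an algorithm that draws exactly from the transition law of a $d$-dimensional diffusion with unit diffusion matrix. It applies to every drift with a bounded continuous Jacobian; the drift need not be bounded or a gradient. Over a unit of time, and for an initial drift of length $O(\sqrt d)$, it uses $O(\sqrt d\log d)$ evaluations on average. We prove that every exact algorithm needs order $\sqrt d$ evaluations, and order $d$ if its output can be completed to a path without consulting the drift again.

**1. Introduction.** Exact algorithms remove discretization error from the simulation of diffusions. This paper determines, up to a logarithm, what exactness costs in high dimension.

Let $B$ be a Brownian motion in $\mathbf R^d$ and consider
$$dX_t=\alpha(X_t)\,dt+dB_t,\qquad 0\le t\le T,\quad X_0=x_0,\tag{1}$$
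where the Jacobian $\alpha'$ has operator norm at most $L$. An algorithm knows $d,L,T,x_0$, and learns about the drift by evaluating $\alpha$ or $\alpha'$ at points of its choice. Its *cost* is the expected number of evaluations. It is *exact* if, for every admissible drift, it stops almost surely and its output has precisely the required law.

Beskos and Roberts [5] constructed an exact algorithm for $d=1$ and bounded $\alpha^2+\alpha'$. Its cost is proportional to $T$ times the range of this function. Boundedness was relaxed in [3, 4, 9]. The method extends to gradient drifts on $\mathbf R^d$, where the relevant function is $|\alpha|^2+\operatorname{div}\alpha$ and the cost is in general at least of order $dLT$.

Blanchet and Zhang [7] treated general multivariate diffusions, at infinite expected cost. Blanchet, Jin and Liu [6] obtained finite expected cost for bounded, uniformly elliptic $C^1$ coefficients. Their bound is optimal in the horizon and the number of observations for fixed $d$, but their rejection constant contains the factor $(4/3)^{d/2}$. Chen, Chewi, Rakhlin and Zhang [8] use rejection on path space to sample at a cost sublinear in $d$, with a small positive error. We know of no earlier exact algorithm for (1) whose cost is sublinear in $d$.

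Our main result, Theorem 1, is that for $LT\le1$ one can draw $X_T$ exactly at cost
$$C\sqrt{N+2}\,\log(N+2),\qquad N=LT\{d+T|\alpha(x_0)|^2\},$$
with an absolute constant $C$. Theorem 2 is a lower bound. Together they show that, for drifts of size $\sqrt{Ld}$, a skeleton of $m$ equally spaced points has optimal cost between
$$c\sqrt{m\,dLT}\quad\text{and}\quad C\sqrt{m\,dLT}\,\log(dLT/m),\qquad LT\le m\le c\,dLT.$$

Section 2 collects two facts about rejection sampling. Section 3 constructs the algorithm, Section 4 shows that it is nearly optimal, and Section 5 says what remains open. The longer proofs are in the Appendix.

Throughout, $C$ and $c$ are positive absolute constants which may change from line to line, and $\varphi$ is the standard Gaussian density on $\mathbf R^d$. Statements about transition densities are meant for almost every endpoint, which is all we need.

**2. Rejection sampling with weights.** A *weighted draw* $(Y,W)$ *represents* the signed measure $f\mapsto \mathrm E[Wf(Y)]$. If $0\le W\le U$, accepting $Y$ with probability $W/U$ produces this measure divided by $U$. A bound that holds only with high probability does not suffice, so we need tools for negative weights and for rare large ones.

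PROPOSITION 1. *Suppose we can draw independent copies of $\xi$, and know numbers $U\ge u>0$ with $|\xi|\le U$ and $\mathrm E\xi\ge u$. Then a coin of probability $\mathrm E\xi/U$ can be tossed using at most $CU/u$ copies on average.*

PROOF. One copy gives a coin of probability $p=(1-\mathrm E\xi/U)/2$. If $2p\le1-\eta$ for a known $\eta\in(0,1)$, Huber's algorithm [13] tosses a $2p$-coin with at most $19/\eta$ tosses of the $p$-coin on average. Take $\eta=u/(2U)$ and reverse the outcome. □

The second tool is the method of Gaussian mixtures [10], used here for importance sampling.

PROPOSITION 2. *Let a procedure draw, in succession, a fixed number of independent standard Gaussian vectors $Z_i\in\mathbf R^d$, and let*
$$S=\sum_{j=1}^M\gamma_jA_jZ_{i(j)}.$$
*Suppose that each $Z_i$ occurs at most three times, that the $d\times d$ matrix $A_j$ is determined before $Z_{i(j)}$ is drawn, and that $\sum_j\|A_j\|^2\le\sigma^2$. The numbers $\gamma_j\in[-1,1]$ may be computed from the whole run. Then the law of the run is represented by a weighted draw with*
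$$0\le W\le 2^{M+d}\exp\{-|S|^2/(12\sigma^2)\}.$$
*In this draw the $Z_i$ are shifted by vectors of total squared length at most $|\mu|^2$, where $\mu$ is a standard Gaussian vector in $\mathbf R^d$.*

**3. The algorithm.** We make one assumption.

CONDITION 1. *The drift is continuously differentiable and $\|\alpha'(x)\|\le L$ for all $x$.*

In dimension one, boundedness of $\alpha^2+\alpha'$ forces $\alpha$ to be bounded, by comparison with the Riccati equation, and then $\alpha'$ is bounded too. So Condition 1 covers all continuously differentiable drifts admitted in [5].

Let $0<LT\le1$. Rescaling replaces $\alpha$ by $b(x)=\sqrt T\alpha(x_0+\sqrt Tx)$, the horizon by $1$, and the starting point by $0$. Put
$$\varepsilon=LT,\qquad D_x=d+|b(x)|^2,\qquad D=D_0,\qquad N=\varepsilon D.$$
Thus $\|b'\|\le\varepsilon\le1$. Write $P_r$ and $p_r(x,y)$ for the semigroup and transition density with drift $b$. The target is $p_1(0,\cdot)$.

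3.1. *Short steps.* We first build an exact sampler of cost $O(1+N)$. It rests on a randomized perturbation series, as in [1, 6].

PROPOSITION 3. *Let $0<h\le1$, and put $z=(y-x-hb(x))/\sqrt h$ and $\eta=\varepsilon h\{h|b(x)|^2+|z|^2\}$.*

(i) *We have $p_h(x,y)\ge h^{-d/2}\varphi(z)\exp\{-C(\eta+\varepsilon hd)\}$.*

(ii) *There are absolute constants $c_0,C_0$ such that, if $\varepsilon hd\le c_0$, a coin of probability $p_h(x,y)/U_h(x,y)$ can be tossed at cost $Ce^{C\eta}$, where*
$$U_h(x,y)=C_0e^{C_0\eta}h^{-d/2}\varphi(z).$$

PROPOSITION 4 (Basic sampler). *Let $0<s_1<\dots<s_m=r\le1$ and $X_0=x$.*

(i) *The skeleton $(X_{s_1},\dots,X_{s_m})$ can be drawn exactly at cost $C(m+\varepsilon rD_x)$.*

(ii) *At the same order of cost, its law is represented by a weighted draw with*
$$0\le W\le\exp\Big\{C(m+D_x)-\frac cr\max_j|X_{s_j}-x|^2\Big\}.$$

*Both procedures use only values of $b$, and in both $\mathrm E\max_j|X_{s_j}-x|^2\le CD_x$.*

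We also need derivatives of the semigroup. They come from the Bismut–Elworthy–Li formula [11].

PROPOSITION 5. *Let $0<r\le1$, let $v$ be a vector and let $A$ be a matrix. At most two consecutive calls of the basic sampler, called legs, produce $Y\sim p_r(x,\cdot)$ and a number $\Omega$ such that*
$$\mathrm E[\Omega f(Y)]=v\cdot\nabla P_rf(x)+\operatorname{tr}\{A\nabla^2P_rf(x)\}$$
*for bounded continuous $f$. The cost is $C(1+\varepsilon D_x)$, of which at most $C$ is spent on $b'$.*

*Each leg determines a number $\xi$, its excess, and can be replaced by a weighted draw of the same law with weight in $[0,e^{-c\xi}]$. If $\Xi$ bounds $D_x$ and the excesses, then*
$$|\Omega|\le C\{|v|\sqrt{\Xi/r}+\|A\|\,\Xi/r\}.\tag{2}$$

For bounded $N$, the basic sampler already has the cost we want. From now on $N\ge N_0$, and
$$\ell=\log N,\qquad \lambda=K\sqrt N\,\ell,\qquad n_0=\lceil40\lambda\rceil,\qquad r_*=c_0/N,\qquad t_*=1-r_*.$$
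We choose the large constant $K$ first and $N_0$ afterwards. In particular $\ell\ge4$, $n_0\le N\le D$ and $t_*\ge1/2$. Until Theorem 1, the constants $C,c$ do not depend on $K$.

3.2. *A long step.* Fix $\delta=10^{-3}$ and a smooth even function $\chi:\mathbf R\to[0,1]$ which equals $1$ on $[-\delta,\delta]$, vanishes outside $(-2\delta,2\delta)$, and has $|\chi'|\le2/\delta$. For vectors $\bar a,Z$ put $\rho=|\bar a|$, $\zeta=\bar a\cdot Z$ and
$$\begin{aligned}
\Theta(\bar a,Z)&=\chi(\rho)\{\zeta\chi(\zeta)-\rho^2\chi'(\zeta)\},\\
\Sigma(\bar a,Z)&=\tfrac14\rho\chi'(\rho)\chi(\zeta)+\chi(\rho)\{\tfrac34\zeta\chi'(\zeta)-\tfrac12\rho^2\chi''(\zeta)\}.
\end{aligned}$$
The function $\Theta$ is odd in $Z$, and $|\Theta|\le10\delta$. The function $\Sigma$ is even in $\bar a$, and vanishes when $\max(\rho,|\zeta|)\le\delta$.

A step from $x$ with parameter $h\le1$ uses the following *time variables*. Draw $\tau$ uniformly on $(0,1)$, draw $k\ge1$ with probability $2^{-k}$, and draw $g_1,\dots,g_k$ independently from the density
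$$\nu(g)=\frac18g^{-3/4}+\frac1{2\ell}g^{1/\ell-1},\qquad 0<g<1.$$
Put $g_0=\tau-g_1-\dots-g_k$. If $g_0\le0$, reset $k=0$ and $g_0=\tau$.

Next draw standard Gaussian vectors $Z_0,\dots,Z_k$. For $j\le k+1$ put
$$s_j=\sum_{l<j}g_l,\qquad w_j=\sum_{l<j}\sqrt{g_l}\,Z_l,\qquad y_j=x+hs_jb(x)+\sqrt h\,w_j.$$
The step lasts for time $h\tau$ and ends at $x^+=y_{k+1}$. For $1\le j\le k$ let
$$a_j=\sqrt h\{b(y_j)-b(x)\},\qquad \theta_j=\frac{2\,\Theta(g_j^{1/4}a_j,Z_j)}{g_j^{3/4}\nu(g_j)},$$
so that $|\theta_j|\le160\delta\le1/4$. Finally put
$$\omega=\theta_1\cdots\theta_k,\qquad
V=-\frac{2\sqrt h(1-\tau)}{g_k\nu(g_k)}\,\theta_1\cdots\theta_{k-1}\,\Sigma(g_k^{1/4}a_k,Z_k)\,a_k,$$
with $\omega=0$ and $V=0$ when $k=0$.

Let $f$ be smooth with compact support, and write $u(t,x)=P_{t_*-t}f(x)$.

PROPOSITION 6. *If $t+h<t_*$, then*
$$u(t,x)=\mathrm E\big[(1+\omega)u(t+h\tau,x^+)+V\cdot\nabla u(t+h\tau,x^+)\big].\tag{3}$$

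The first term is easy to simulate. Since $\omega$ is odd in $Z_k$, reversing the sign of $Z_k$ with probability $(1-\omega)/2$ multiplies the density of the step by $1+\omega$. We call the second term the *defect*.

3.3. *Cancelling the defect.* We first describe the difficulty informally, taking $\varepsilon=1$, $D\asymp d$ and $h\approx d^{-1/2}$. The defect is almost always zero. When it is not, $|V|$ can be about $d^{-1/4}$, whereas derivative weights have size $\sqrt d$. Its direct weight is therefore too large by a factor $d^{1/4}$.

However, $V$ is odd in the increment $b(y_k)-b(x)$, and the pair $(x,y_k)$ is nearly exchangeable once the whole past is averaged out. This gains the missing factor. The argument is in the spirit of the time reversal of [14]. We carry it out with the Gaussian rotation of [16], followed by an integration by parts over the past, as in [2].

When $k\ge1$, add to the step an angle $\beta$, uniform on $(-1,\pi/2)$, and a vector $w'\sim\mathcal N(0,s_kI)$. Both are drawn before $Z_k$. Writing $w=w_k$, define
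$$\begin{aligned}
&y_-=x,\qquad y_+=x+\sqrt h\,w-\beta hs_kb(x), &&\beta<0,\\
&y_\pm=x+\tfrac12\sqrt h\{w\pm(w\cos\beta+w'\sin\beta)\}, &&\beta\ge0.
\end{aligned}$$
Put $a^\beta=\sqrt h\{b(y_+)-b(y_-)\}$ and $\bar a=g_k^{1/4}a^\beta$. The *alarm probability* is
$$\kappa=\tfrac12\{1-\chi(2|\bar a|)\chi(2\bar a\cdot Z_k)\}.$$
When $k=0$, put $\kappa=0$.

Now form a chain of steps, starting from $t_0=0$ and $x_0=0$. Step $i$ has parameter
$$h_i=\lambda^{-1}\max\{\lambda^{-2},\min(t_i,t_*-t_i)\}^{1/2},$$
and ends at time $t_{i+1}=t_i+h_i\tau_i$ at the point $x_{i+1}$. Let $n$ be the first $i$ for which $t_*-t_i\le4\lambda^{-2}$ or $i=n_0$. For $i<n$,
$$h_i\le\lambda^{-1}\sqrt{t_*-t_i}\le(t_*-t_i)/2.\tag{4}$$
The $t_i$, the $h_i$ and $n$ depend only on the time variables. Put
$$\varrho_i=\prod_{l<i}(1+\omega_l)(1-\kappa_l).$$

PROPOSITION 7. *Condition on the time variables, and let the chain be driven by independent Gaussian vectors. For $i<n$ there are a vector $v_i$ and a matrix $A_i$, both zero unless $\kappa_i=1/2$, such that*
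$$\mathrm E[\varrho_iV_i\cdot\nabla u]=\mathrm E\big[\varrho_i\{v_i\cdot\nabla u+\operatorname{tr}(A_i\nabla^2u)\}\big],$$
*where the derivatives are taken at $(t_{i+1},x_{i+1})$. They are given by* (10) *and* (11) *below, and are computed from $b$ and $b'$ at the points used in steps $0,\dots,i$.*

This leads to the following weighted draw.

TRIAL

1. DRAW THE TIME VARIABLES OF $n_0$ STEPS. SET $i=0$.
2. IF $i=n$, RUN THE BASIC SAMPLER FROM $x_n$ FOR TIME $t_*-t_n$, OBTAINING $Y$. RETURN $(Y,1)$.
3. DRAW THE OTHER VARIABLES OF STEP $i$. WITH PROBABILITY $(1-\omega_i)/2$, REVERSE THE SIGN OF $Z_k$ AND UPDATE THE STEP.
4. WITH PROBABILITY $1-\kappa_i$, SET $i=i+1$ AND GO TO 2.
5. (ALARM.) APPLY PROPOSITION 5 FROM $x_{i+1}$, WITH $r=t_*-t_{i+1}$, $v=v_i$, $A=A_i$. RETURN $(Y,\,1+2\Omega/(1+\omega_i))$.

PROPOSITION 8. *Fix $K_0$. If $K$ and then $N_0$ are large enough, the output $(Y,W)$ of the trial has the following properties.*

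(i) *It represents $p_{t_*}(0,\cdot)$.*

(ii) *Its cost is at most $C\lambda$, of which at most $CN^{-3}$ is spent on $b'$. Also $\mathrm ED_Y\le C\lambda D$.*

(iii) *The measure $f\mapsto\mathrm E[W\,\mathbb I\{|W-1|>1\}f(Y)]$ is represented, at cost $CD^2$, by a weighted draw $(Y',W')$ with $|W'|\le e^{-K_0D\ell}$ on every run.*

3.4. *Removing the signs.* The remaining measure is so small that we can afford an exponentially expensive correction. Mixing a fast sampler with a rare expensive one is a known device; see [12].

Write $p=p_1(0,\cdot)$. Let $\mathcal B$ be the ball about the origin of radius $C\sqrt D$, large enough that the weight in Proposition 4(ii), for $x=0$ and $m=r=1$, is at most $e^{-D}$ when the endpoint lies outside $\mathcal B$.

Let $y\in\mathcal B$, let $x$ be arbitrary, and use Proposition 3 with $h=r_*$. The Lipschitz bound gives $|b(x)|\le2|b(y)|+2|z|$. Hence $\eta\le C(1+|z|^2/D)$ and, as $D\ge N_0$,
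$$U_{r_*}(x,y)\le Cr_*^{-d/2}e^{-|z|^2/4}.$$
Choose $H=e^{CD\ell}$ to exceed $Cr_*^{-d/2}$, $D^3$, the volume $|\mathcal B|$, and $1/p$ on $\mathcal B$. The last is possible by Proposition 3(i).

We can now toss a coin of probability $p_{r_*}(x,y)/H$ at cost $C$, uniformly in $x$. First toss a coin of the known probability $U_{r_*}(x,y)/H\le e^{-|z|^2/4}$, and call Proposition 3(ii) only if it succeeds.

Put $\gamma=H^{-6}$, and choose $K_0$ so that $|W'|\le H^{-8}/2$. By Proposition 8, $p=q+q'$, where
$$q(y)=\mathrm E[W\,\mathbb I\{|W-1|\le1\}p_{r_*}(Y,y)],\qquad q'(y)=\mathrm E[W'p_{r_*}(Y',y)].$$
On $\mathcal B$ we have $|q'|\le\gamma/(2H)$, so
$$\bar q:=\gamma p+(1-\gamma)q'\ge\gamma/(2H).$$

To estimate $\bar q(y)$, draw $X_{t_*}$ with the basic sampler and draw $(Y',W')$. Toss coins $I,I'$ of probabilities $p_{r_*}(X_{t_*},y)/H$ and $p_{r_*}(Y',y)/H$. Then $H\{\gamma I+(1-\gamma)W'I'\}$ has mean $\bar q(y)$ and modulus at most $2\gamma H$. Proposition 1 therefore gives a coin of probability $\bar q(y)/(2\gamma H)$ at cost $CH^3$.

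EXACT ALGORITHM

1. GO TO 2, 3 OR 4 WITH PROBABILITIES PROPORTIONAL TO $2$, $\;2\gamma H|\mathcal B|$, $\;e^{-D}$.
2. RUN THE TRIAL. CONTINUE FROM $Y$ FOR TIME $r_*$ WITH THE BASIC SAMPLER, REACHING $y$. OUTPUT $y$ WITH PROBABILITY $\frac12(1-\gamma)W\,\mathbb I\{|W-1|\le1,\ y\in\mathcal B\}$. OTHERWISE GO TO 1.
3. DRAW $y$ UNIFORMLY ON $\mathcal B$. OUTPUT $y$ WITH PROBABILITY $\bar q(y)/(2\gamma H)$. OTHERWISE GO TO 1.
4. DRAW $(y,W)$ FROM PROPOSITION 4(ii), WITH $x=0$, $m=r=1$. OUTPUT $y$ WITH PROBABILITY $e^DW\,\mathbb I\{y\notin\mathcal B\}$. OTHERWISE GO TO 1.

THEOREM 1. *Assume Condition 1 and $LT\le1$, and let $N=LT\{d+T|\alpha(x_0)|^2\}$. The solution of* (1) *at time $T$ can be drawn exactly at cost at most*
$$C\sqrt{N+2}\,\log(N+2).$$
*The expected number of evaluations of $\alpha'$ is at most $C(N+2)^{-3}$.*

PROOF. For $N<N_0$, use the basic sampler. Otherwise use the Exact Algorithm, and let $M=2+2\gamma H|\mathcal B|+e^{-D}\le4$. One round produces an output with subdensity
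$$M^{-1}\big[\{(1-\gamma)q+\bar q\}\mathbb I_{\mathcal B}+p\,\mathbb I_{\mathcal B^c}\big]=p/M.$$
So the output has density $p$, and the expected number of rounds is $M$.

Line 2 costs at most $C\lambda+C(1+\varepsilon r_*\mathrm ED_Y)\le C\lambda$. Line 3 is chosen with probability at most $H^{-4}$, and so contributes at most $C/H\le CN^{-3}$. Line 4 contributes at most $Ce^{-D}N$ and does not use $b'$. Wald's identity and Proposition 8(ii) give both bounds. □

**4. Efficiency of exact simulation.** By the Markov property, Theorem 1 gives exact skeletons over any horizon under Condition 1 alone. The next theorem limits what any method can achieve. Its proof adapts the block sensitivity argument for decision trees [15].

THEOREM 2. *Let $LT\le m\le2^{-14}dLT$. Suppose that an algorithm draws $(X_{T/m},X_{2T/m},\dots,X_T)$ exactly for every smooth gradient drift with $\|\alpha'\|\le L$ and $|\alpha|^2\le4L$. Then its cost for $\alpha=0$ is at least $\sqrt{m\,dLT}/192$. This holds even if one evaluation reveals all derivatives of $\alpha$ at the chosen point.*

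To compare the two theorems we fix the size of the drift.

CONDITION 2. *$\mathrm E|\alpha(X_{jT/m})|^2\le Ld$ for $0\le j<m$.*

For $m=1$ this concerns only $\alpha(x_0)$.

COROLLARY 1. *Let $LT\le m\le2^{-14}dLT$. Over drifts satisfying Conditions 1 and 2, the least worst-case cost of drawing this skeleton exactly lies between $\sqrt{m\,dLT}/192$ and $C\sqrt{m\,dLT}\log(dLT/m)$.*

PROOF. The drifts in Theorem 2 satisfy both conditions. For the upper bound, each of the $m$ transitions has $\mathrm EN\le2dLT/m$, and $\sqrt{N+2}\log(N+2)$ is increasing and concave in $N$. □

The skeletons of [5] can be filled in at arbitrary times with no further evaluations. An algorithm with this property is subject to Theorem 2 with $m=\lfloor2^{-14}dLT\rfloor$, provided $\min(d,dLT)\ge2^{15}$. It therefore costs at least $c\,dLT$. So the linear cost of that method cannot be improved while the fill-in property is kept.

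As an example, consider the following coupled version of the sine diffusion of [5]:
$$dX_t=\sin(QX_t)\,dt+dB_t,$$
where the sine acts coordinatewise and $\|Q\|\le1$. Both conditions hold with $L=1$. For $Q=I$, the function $(|\alpha|^2+\operatorname{div}\alpha)/2$ has range $9d/8$, and for general $Q$ the drift is not a gradient. For every such $Q$, Theorem 1 gives $X_1,\dots,X_m$ exactly with $O(m\sqrt d\log(d+2))$ evaluations on average.

**5. Extensions and conclusions.** The dimension exponent of exact simulation under Conditions 1 and 2 is $1/2$. The bounds also match, up to one logarithm, in the Lipschitz constant, the horizon and the number of points.

We have not removed that logarithm. Nor have we eliminated the rare evaluations of the Jacobian, or determined the optimal cost when $m<LT$. State-dependent diffusion matrices, which [6] allows, are covered only when the equation can be transformed into (1). Finally, we count only evaluations and our constants are large, so we make no claim about practical running times.

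## APPENDIX

PROOF OF PROPOSITION 2. Draw independent uniform signs $\iota_1,\dots,\iota_M$ and a standard Gaussian vector $\mu$. Put
$$G_i=(3\sigma^2)^{-1/2}\sum_{j:i(j)=i}\iota_jA_j,$$
so that $\sum_i\|G_i\|^2\le1$. Run the procedure with $Z_i\sim\mathcal N(G_i^\top\mu,I)$.

Let $S_\iota=\sum_iG_iZ_i$ and $Q=\sum_iG_iG_i^\top\preceq I$. After integrating out $\mu$, the density of the run given $\iota$, relative to its original law, is
$$\Lambda_\iota=\det(I+Q)^{-1/2}\exp\{\tfrac12S_\iota^\top(I+Q)^{-1}S_\iota\}\ge2^{-d/2}e^{|S_\iota|^2/4}.$$
Let $\iota_j^*$ be the sign of $S\cdot A_jZ_{i(j)}$, counting zero as positive. The weight $W=2^M\mathbb I\{\iota=\iota^*\}/\Lambda_\iota$ represents the original law. Since $S\cdot\sum_j\iota_j^*A_jZ_{i(j)}\ge|S|^2$, we have $|S_{\iota^*}|^2\ge|S|^2/(3\sigma^2)$. This gives the bound. □

PROOF OF PROPOSITION 3. Put
$$a(s,w)=\sqrt h\{b(x+hsb(x)+\sqrt hw)-b(x)\},\tag{5}$$
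so that $|a(s,w)|\le\varepsilon h(\sqrt h|b(x)|+|w|)$. Write $p_h(x,y)=h^{-d/2}\varphi(z)R(z)$. Then $\varphi R$ is the density at time $1$ of the diffusion with drift $a$ started at zero.

(i) By Girsanov's theorem and Jensen's inequality,
$$\log R(z)\ge\int_0^1\mathrm E\Big[a(s,B_s)\cdot\frac{z-B_s}{1-s}-\frac12|a(s,B_s)|^2\,\Big|\,B_1=z\Big]ds.$$
Under the bridge law, $B_s$ has $L^2$ norm at most $|z|+\sqrt d$, and $(z-B_s)/(1-s)$ has $L^2$ norm at most $|z|+\sqrt{d/(1-s)}$. The Cauchy–Schwarz inequality gives (i).

(ii) Iterate Duhamel's formula for the backward equation, putting each derivative on the Gaussian kernel. This gives
$$R(z)=\sum_{k\ge0}\int_{0<s_1<\dots<s_k<1}\mathrm E\Big[\prod_{j=1}^ka(s_j,B_{s_j})\cdot\frac{B_{s_{j+1}}-B_{s_j}}{g_j}\,\Big|\,B_1=z\Big]ds,$$
where $s_0=0$, $s_{k+1}=1$ and $g_j=s_{j+1}-s_j$. We check the remainder below.

To estimate the series, draw $k$ with probability $2^{-k-1}$. Draw the times from the Dirichlet density proportional to $\prod_{j=1}^kg_j^{-1/2}$, whose normalizing constant is $\pi^{k/2}/\Gamma(1+k/2)\le(C/k)^{k/2}$. Draw $\bar B_s=B_s-sz$ at these times as a Brownian bridge with variance multiplied by $1+1/d$.

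With $E=\sum_{j=0}^k|\bar B_{s_{j+1}}-\bar B_{s_j}|^2/g_j$, the likelihood ratio for this change of variance is
$$(1+1/d)^{kd/2}e^{-E/(2d+2)}\le e^{k/2-E/(4d)}.$$
We have $\sum_{j=0}^k|B_{s_{j+1}}-B_{s_j}|^2/g_j=|z|^2+E$, and this number also bounds each $|B_{s_j}|^2$. By the arithmetic–geometric mean inequality, the resulting unbiased estimate has, for $k\ge1$, modulus at most
$$2e^{-E/(4d)}\{C(\eta+\varepsilon hE)/k\}^k\le2(C\eta/k)^k+2(C\varepsilon hd)^k\le C_0e^{C_0\eta},$$
provided $c_0$ is small. For $k=0$ the estimate equals $2$.

The same bound shows that the $k$th term, with each vector replaced by its length, has integral $O(2^{-k})$ against $\varphi$ for fixed $x$. For a smooth compactly supported test function, the backward solution has bounded gradient, so the $k$th Duhamel remainder is also $O(2^{-k})$. This justifies the series.

Each estimate costs $C$, and $R(z)\ge e^{-C(1+\eta)}$ by (i). Proposition 1 completes the proof. □

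PROOF OF PROPOSITION 4. Fix a small absolute constant $c_1\le c_0$. Refine the grid into $n\le m+\varepsilon rD_x/c_1$ intervals whose lengths satisfy $\varepsilon h_iD_x\le c_1$. From the current point $x_i$, propose
$$x_i+h_ib(x_i)+\sqrt{h_i}\,z_i,\qquad z_i\sim\mathcal N\big(0,(1-2C_0\varepsilon h_i)^{-1}I\big).$$
The envelope $U_{h_i}$ is the proposal density times a known number
$$M_i\le C\exp\{C_0\varepsilon h_i^2|b(x_i)|^2\}.$$

(i) Rejection sampling with the coin of Proposition 3 makes the transition exactly, at conditional cost $C\exp\{C\varepsilon h_i^2|b(x_i)|^2\}$. The resulting points have the law of the diffusion. With $S=\sup_{s\le r}|B_s|$, Gronwall's inequality gives
$$\max_i|x_i-x|\le e(r|b(x)|+S),\qquad \varepsilon h_i^2|b(x_i)|^2\le Cc_1h_i(1+S^2/d).\tag{6}$$
Since $\mathrm Ee^{cS^2/d}\le C$, each transition has bounded cost when $c_1$ is small.

(ii) Keep every proposal, and take as weight the product of the coins and the $M_i$. Now (6) holds with $S=\max_j|\sum_{i<j}\sqrt{h_i}z_i|$, so the weight is at most $\exp\{Cn+Cc_1S^2/r\}$.

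The maximizing partial sum has the form in Proposition 2, with $\gamma_i\in\{0,1\}$ and $\sigma^2=2r$. That proposition multiplies the weight by at most $2^{n+d}e^{-S^2/(24r)}$. For small $c_1$, the first inequality in (6) gives the stated bound. The shifts change $S$ and each $z_i$ by at most $2|\mu|$, so each coin still has bounded expected cost.

In both cases the moment bound follows from (6). □

PROOF OF PROPOSITION 5. Let $J_s$ be the Jacobian of the flow, so that $\dot J_s=b'(X_s)J_s$ and $J_0=I$. The Bismut–Elworthy–Li formula [11] reads
$$\nabla P_rf(x)=\frac1r\,\mathrm E\Big[f(X_r)\int_0^rJ_s^\top dB_s\Big].$$
Expand $J$ in iterated integrals and substitute $dB=dX-b(X)\,ds$. We obtain $\nabla P_rf(x)=\mathrm E[Gf(X_r)]$, where
$$G=\frac{2^{k+1}r^{k-1}}{k!}\,b'(X_{s_1})^\top\cdots b'(X_{s_k})^\top\{X_r-X_{s_k}-(r-s_k)b(X_{s'})\}.$$
Here $k\ge0$ has probability $2^{-k-1}$, the times $s_1<\dots<s_k$ are ordered uniform points of $(0,r)$, $s_0=0$, and $s'$ is uniform on $(s_k,r)$.

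One leg draws the $k+2$ points needed for $G$. Define its excess by
$$\xi=r^{-1}\max|X_s-x|^2-C(k+D_x),$$
where the maximum is over those points. For large $C$, Proposition 4(ii) gives a replacement with weight at most $e^{-c\xi}$.

For second derivatives, variation of constants for $J$ and the Markov property give
$$\nabla P_rf=P_{r/2}\nabla P_{r/2}f+\int_0^{r/2}P_s\big(b'^\top\nabla P_{r-s}f\big)\,ds.\tag{7}$$
Apply the gradient formula to both semigroups in each term. This leads to three options, each chosen with probability $1/3$; in the last two, $G$ and $G'$ belong to the first and second legs.

- Run one leg of length $r$, and put $\Omega=3v\cdot G$.
- Run two legs of length $r/2$, and put $\Omega=3G^\top AG'$.
- Draw $s$ from the density $(2rs)^{-1/2}$ on $(0,r/2)$. Run legs of lengths $s$ and $r-s$, and put $\Omega=3\sqrt{2rs}\,G^\top A\,b'(X_s)^\top G'$.

In each case the endpoint $Y$ has the right law, and together the three options give the required identity.

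Let the legs have lengths $r_1,r_2$, and let $k$ belong to the first. Then $|G|\le C(2^k/k!)\sqrt{(k+1)\Xi/r_1}$, and $D_{X_{r_1}}\le C(k+1)\Xi$. Consequently $|G'|\le C\sqrt{(k+1)\Xi/r_2}$. Since $(k+1)2^k/k!$ is bounded, (2) follows. The cost is given by Proposition 4. □

These formulas also show that $\nabla u$ and $\nabla^2u$ are continuous and bounded when $t$ stays away from $t_*$. We use this below, together with the backward equation for $u$.

PROOF OF PROPOSITION 6. Let $\tilde u(s,w)=u(t+hs,x+hsb(x)+\sqrt hw)$. With $a$ as in (5),
$$(\partial_s+\tfrac12\Delta)\tilde u=-a\cdot\nabla\tilde u.$$
We use twice the identity
$$(1-s)\Phi(0)=\int_0^{1-s}\{\Phi(g)-(1-s-g)\Phi'(g)\}\,dg.$$
Taking $s=0$ and $\Phi(g)=\mathrm E\tilde u(g,B_g)$ gives
$$\tilde u(0,0)=\int_0^1\mathrm E\big[\{\tilde u+(1-s)a\cdot\nabla\tilde u\}(s,B_s)\big]ds.\tag{8}$$

Next fix $(s,w)$ and put $a_0=a(s,w)$. Let $\varphi_g$ be the density of $B_g$, and let
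$$F_g(z)=a_0\,\chi(g^{1/4}|a_0|)\,\chi(g^{-1/4}a_0\cdot z)\,\varphi_g(z).$$
Direct differentiation gives
$$-\operatorname{div}F_g=g^{-3/4}\Theta\,\varphi_g,\qquad(\partial_g-\tfrac12\Delta)F_g=g^{-1}\Sigma\,a_0\,\varphi_g,$$
where $\Theta$ and $\Sigma$ are evaluated at $(g^{1/4}a_0,z/\sqrt g)$. On the support of $\Sigma$ we have $g^{-1}\le C|a_0|^4(1+|z|/\sqrt g)^4$, so the second expression is integrable near $g=0$.

Take $\Phi(g)=\int F_g(z)\cdot\nabla\tilde u(s+g,w+z)\,dz$. Then $\Phi(0+)=a_0\cdot\nabla\tilde u(s,w)$, and integration by parts gives
$$\Phi=\mathrm E[g^{-3/4}\Theta\,\tilde u],\qquad
\Phi'=\mathrm E[g^{-1}\Sigma\,a_0\cdot\nabla\tilde u-g^{-3/4}\Theta\,a\cdot\nabla\tilde u].$$
Here $z=B_g$, and $a$ and $\tilde u$ are evaluated at $(s+g,w+B_g)$. Therefore
$$\begin{aligned}
(1-s)a_0\cdot\nabla\tilde u(s,w)=\int_0^{1-s}\mathrm E\big[\,&g^{-3/4}\Theta\{\tilde u+(1-s-g)a\cdot\nabla\tilde u\}\\
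&-(1-s-g)g^{-1}\Sigma\,a_0\cdot\nabla\tilde u\,\big]\,dg.
\end{aligned}$$

Substitute this into (8), and then repeatedly into the gradient term in braces. The remainder after $k$ substitutions is $O((40\delta)^k)$, and the series converges absolutely. Its $k$th term is an integral over the final time $\tau$ and gaps $g_1,\dots,g_k$ with sum less than $\tau$. Divide by the sampling density $2^{-k}\prod_j\nu(g_j)$, and use $\nabla\tilde u=\sqrt h\nabla u$. This gives (3). □

PROOF OF PROPOSITION 7. Drop the index $i$ of the current step, and condition also on the earlier angles. If $k=0$, take $v=0$ and $A=0$. Otherwise put
$$g=g_k,\quad s=s_k,\quad\Pi=\theta_1\cdots\theta_{k-1},\quad y=x+h\tau b(x)+\sqrt hw,\quad
\Gamma=\frac{(2+\pi)\sqrt h(1-\tau)}{g\nu(g)}.$$
Thus $x^+=y+\sqrt{hg}Z_k$. Write $\mathrm E_Z$ for integration over $Z=Z_k$, suppress the time argument of $u$, and define
$$\Psi(a,y)=\mathrm E_Z\big[\Sigma(g^{1/4}a,Z)\,a\cdot\nabla u(y+\sqrt{hg}Z)\big].$$
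This function is odd in $a$.

*Step 1: the derivative of $\Psi$.* Put $\bar a=g^{1/4}a$, and regard $\Sigma$ as a function of $(\rho,\zeta)$. The derivative in $a$ in the direction $e$ is
$$\mathrm E_Z\big[\{\Sigma e+\rho^{-1}\Sigma_\rho(\bar a\cdot e)\bar a+\Sigma_\zeta(Z\cdot e)\bar a\}\cdot\nabla u\big].$$
For $U(Z)=u(y+\sqrt{hg}Z)$ and $\psi=\psi(\zeta)$, Gaussian integration by parts in the direction $e$, and then in the direction $\bar a$, gives
$$\mathrm E_Z[\psi\,(Z\cdot e)\,\partial_{\bar a}U]=\mathrm E_Z\big[\psi'(\bar a\cdot e)\,\partial_{\bar a}U+(\zeta\psi-\rho^2\psi')\,\partial_eU\big].$$
Taking $\psi=\Sigma_\zeta$, we find
$$\nabla_a\Psi=\mathrm E_Z[M\nabla u],\qquad
M=(\Sigma+\zeta\Sigma_\zeta-\rho^2\Sigma_{\zeta\zeta})I+(\rho^{-1}\Sigma_\rho+\Sigma_{\zeta\zeta})\bar a\bar a^\top.\tag{9}$$
Since $\Sigma$ is smooth and compactly supported in $(\rho,\zeta)$, we have $\|M\|\le C$. From now on $M$ is evaluated at $a=a^\beta$. It vanishes unless $\max(\rho,|\zeta|)\ge\delta$, in which case $\kappa=1/2$.

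*Step 2: rotation.* For fixed $\beta$, put $\Phi(\beta)=\mathrm E[\varrho\,\Pi\,\Psi(a^\beta,y)]$. At $\beta=-1$ we have $a^\beta=a_k$. At $\beta=\pi/2$, changing the sign of $w'$ changes the sign of $a^\beta$ and leaves $\varrho,\Pi,y$ unchanged. So $\Phi(\pi/2)=0$, and
$$\mathrm E[\varrho V\cdot\nabla u]=\frac{\Gamma}{1+\pi/2}\int_{-1}^{\pi/2}\Phi'(\beta)\,d\beta,\qquad
\Phi'(\beta)=\mathrm E[\varrho\,\Pi\,M\dot a^\beta\cdot\nabla u].$$
For $\beta<0$ we have $\dot a^\beta=-h^{3/2}s\,b'(y_+)b(x)$. For $\beta>0$ we have $\dot a^\beta=hJ\tilde w$, where
$$J=\tfrac12\{b'(y_+)+b'(y_-)\},\qquad\tilde w=w'\cos\beta-w\sin\beta.$$
If $\beta<0$ or $t<\lambda^{-2}$, take
$$v=\Gamma\,\Pi\,M\dot a^\beta,\qquad A=0.\tag{10}$$

*Step 3: integration by parts over the past.* Suppose that $\beta>0$ and $t\ge\lambda^{-2}$. As coordinates for an earlier step $l$, use its points $y_{l,j}$, $1\le j\le k_l+1$, and its vector $w'_l$. Consider the translation with velocities
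$$\partial y_{l,j}=\frac{t_l+h_ls_{l,j}}t\,e,\qquad\partial w'_l=0.$$
It moves $x$ with velocity $e$. Let $\mathsf S\cdot e$ be the logarithmic derivative, along this translation, of $\varrho$ times the joint density of these coordinates.

Now let $\partial_e$ denote differentiation along a second translation. It moves the past as above, with $e$ replaced by $\frac12\sqrt h\sin\beta\,e$. In the current step it has velocities
$$\partial_ew_j=-(s_j/s)\sin\beta\,e\quad(j\le k),\qquad\partial_ew'=\cos\beta\,e.$$
This translation fixes $x+\frac12\sqrt hw$ and $w\cos\beta+w'\sin\beta$. It therefore fixes $y_\pm$, $a^\beta$ and $J$, so no second derivative of $b$ will occur.

The logarithmic derivative of the Gaussian density of $(w_1,\dots,w_k,w')$ is $-\tilde w\cdot e/s$. Hence
$$\mathrm E[\varrho\Lambda\,\tilde w\cdot e]=s\,\mathrm E\big[\varrho\{\partial_e\Lambda+\tfrac12\sqrt h\sin\beta\,\Lambda\,\mathsf S\cdot e\}\big],
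\qquad\Lambda=\Pi\,Je\cdot\nabla_a\Psi(a^\beta,y).$$
There are no boundary terms, because the density has Gaussian tails and the other factors grow at most polynomially.

Define the vector $\mathsf p$ by $\partial_e\Pi=\mathsf p\cdot e$. Note that $\partial_ey=\sqrt h\,Qe$, where $Q=\frac12\sin\beta\,\{h\tau b'(x)-I\}$. Summing over an orthonormal basis of vectors $e$ and using (9) gives the required identity, with
$$v=\Gamma hs\,MJ\big(\mathsf p+\tfrac12\sqrt h\sin\beta\,\Pi\,\mathsf S\big),\qquad A=\Gamma h^{3/2}s\,\Pi\,QJ^\top M.\tag{11}$$
Both $\mathsf p$ and $\mathsf S$ are computed by the chain rule. □

PROOF OF PROPOSITION 8. For the analysis, let the chain continue to step $n$ even after an alarm. Let $\mathcal K\ge n_0$ be the sum of the $n_0$ geometric variables $k$, taken before any resetting. The chain uses at most $C\mathcal K$ points and Gaussian vectors.

(i) Split the first term of (3) into the parts with factors $1-\kappa$ and $\kappa$, and iterate on the former. This gives
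$$u(0,0)=\mathrm E\Big[\varrho_nu(t_n,x_n)+\sum_{i<n}\varrho_i\{(1+\omega_i)\kappa_iu+V_i\cdot\nabla u\}(t_{i+1},x_{i+1})\Big].$$
Apply Propositions 7 and 5. Since $\Omega=0$ unless $\kappa_i=1/2$, we have $2\kappa_i\Omega=\Omega$, and the right side equals $\mathrm E[Wf(Y)]$. Integrability of $W$ follows from (15) and (16) below.

(ii) Given the time variables and the past, the law of a step has density at most $5/4$ relative to the Gaussian law. Also $h_l\le1/\lambda$, and Gronwall's inequality gives
$$\max_i|b(x_i)|\le C(|b(0)|+S^*),\qquad S^*=\max_{i\le n}\Big|\sum_{l<i}\sqrt{h_l}\,w_{l,k_l+1}\Big|.\tag{12}$$
By the triangle inequality, $D^*=\max_iD_{x_i}$ has $L^2$ norm at most $C\lambda D$. This and Proposition 4 give the bound on $\mathrm ED_Y$.

Outside an event of probability $Cn_0e^{-10D}$, the vectors $w_k,w_{k+1},w'$ of every step have length at most $C\sqrt D$. In that case $|b(x_i)|\le C\sqrt{\lambda D}$, and in every step
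$$|a^\beta|\le C\varepsilon\sqrt D/\lambda\le C/(K\ell).$$
For large $K$, an alarm then requires $|a^\beta\cdot Z_k|>\delta/2$. Since $a^\beta$ is determined before $Z_k$, the probability of an alarm is at most
$$Cn_0\big(e^{-10D}+e^{-cK^2\ell^2}\big)\le N^{-8}.$$

At most two steps with $\tau\ge1/2$ start before time $\lambda^{-2}$. Each later such step either increases $\sqrt t$ or decreases $\sqrt{t_*-t}$ by at least $1/(5\lambda)$. So at most $10\lambda+2$ of them occur. By Hoeffding's inequality, $t_*-t_n>4\lambda^{-2}$ has probability at most $e^{-c\lambda}\le N^{-8}$.

The chain itself costs $C\,\mathrm E\mathcal K\le C\lambda$. After an alarm, or if $t_*-t_n>4\lambda^{-2}$, the further conditional cost is at most $C(\mathcal K+\varepsilon D^*)$. By the Cauchy–Schwarz inequality, these cases contribute at most $CN^{-4}\lambda N$. In all other cases line 2 contributes $C(1+\varepsilon\lambda^{-2}\mathrm ED^*)\le C\lambda$. Jacobians are evaluated only after an alarm, and their expected number is at most $CN^{-4}\lambda\le CN^{-3}$.

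(iii) We bound $W$ in terms of a single variable $\Xi$, and then construct an importance sampler for large values of $\Xi$.

*Step 1: the vectors $\mathsf p$ and $\mathsf S$.* Each $\theta_j$ is a function of $(\rho^2,\zeta)$ with bounded derivatives, which vanish for $\rho>2\delta$. So any variation satisfies
$$\partial\theta_j=\gamma_1\,Z_j\cdot\partial a_j+\gamma_2\cdot\partial a_j+\gamma_3\cdot\partial Z_j,\tag{13}$$
where the scalar $\gamma_1$ and the vectors $\gamma_2,\gamma_3$ are bounded by $C$ and do not depend on the variation. The same holds for $\kappa$, with $(a^\beta,Z_k)$ in place of $(a_j,Z_j)$.

Under $\partial_e$, for $j<k$, we have $|\partial_ea_j|\le C\varepsilon h|e|$ and $|\partial_eZ_j|\le|e|/s$. Since $|\theta_j|\le1/4$, it follows that
$$s|\mathsf p|\le C\big(1+h\max_j|Z_j|\big).$$

Now fix $i$ with $t=t_i\ge\lambda^{-2}$, and consider the translation that defines $\mathsf S=\mathsf S_i$. For $l<i$,
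$$\partial Z_{l,j}=\sqrt{h_lg_{l,j}}\,R_le,\qquad R_l=t^{-1}\{I-t_lb'(x_l)\},\qquad\|R_l\|\le2/t.$$
Since $h_l\le t$, every point of step $l$, including $y_\pm$, has speed at most $4|e|$. Hence $\partial a_{l,j}$ and $\partial a_l^\beta$ have the form $\sqrt{h_l}\,Ge$ with $\|G\|\le8$. The matrix $G$ is determined before the Gaussian vector with which it is paired in (13). Insert (13) into
$$\mathsf S\cdot e=\sum_{l<i}\Big\{-\sum_jZ_{l,j}\cdot\partial Z_{l,j}+\frac{\partial\omega_l}{1+\omega_l}-\frac{\partial\kappa_l}{1-\kappa_l}\Big\}.$$

Let $\mathsf S'$ collect the terms $-Z\cdot\partial Z$ and the terms containing $\gamma_1$. Each $\partial\theta_j$ carries a factor of modulus at most $C4^{-k_l}$, and $\sum_lh_l\le n_0/\lambda\le C$. So $\mathsf S'$ has the form in Proposition 2, with
$$\sigma^2=\frac4{t^2}\sum_{l<i}h_l\tau_l+C\sum_{l<i}h_l\le\frac Ct.$$
The other terms satisfy
$$|\mathsf S-\mathsf S'|\le C\sum_{l<i}\big(\sqrt{h_l}+\sqrt{h_l\tau_l}/t\big)\le C\sqrt{n_0/t}.\tag{14}$$

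*Step 2: a bound on the weight.* Let $\xi^*$ be the largest of the following quantities, of which there are at most $C\mathcal K$:

(a) the squared lengths of all $Z_j$, and of $w_k$ and $w'$, in every step;

(b) $(S^*)^2$;

(c) $t_i|\mathsf S_i'|^2$, for $i<n$ with $t_i\ge\lambda^{-2}$;

(d) the excesses of the two legs, a missing leg counting as zero.

Put $\Xi=C(D\ell+\xi^*)$. By (12) and (14), for large $C$ this also bounds every $D_{x_i}$ and every $t_i|\mathsf S_i|^2$. Write $R=\Xi/(D\ell)\ge1$, and note that
$$\varepsilon\ell\,\Xi/\lambda^2=R/K^2.$$

Consider the step at which the alarm occurs. If $M=0$, then $W=1$. Otherwise $g^{1/4}|a^\beta|\max(1,|Z_k|)\ge\delta$. Since $|a^\beta|\le C\varepsilon\sqrt\Xi$, this gives $g^{-1/4}\le C\varepsilon\Xi\le CN^2R$. Consequently $g^{-1/\ell}\le CR$, and the second term of $\nu$ gives
$$|\Gamma|\le C\sqrt h\,\ell R.$$

Put $r=t_*-t_{i+1}$. By (4), $h^2\le2r/\lambda^2$. There are three cases.

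- If $\beta<0$, then $A=0$ and $|v|\le CR\,\varepsilon\ell h^2\sqrt\Xi$.
- If $\beta>0$ and $t<\lambda^{-2}$, then $h=\lambda^{-2}$ and $r\ge1/5$. Here $A=0$ and $|v|\le CR\,\varepsilon\ell\lambda^{-3}\sqrt\Xi$.
- Otherwise $h^2\le\lambda^{-2}\sqrt{2tr}$, and (11) gives
$$|v|\le CR\,\varepsilon\ell\big(h^{3/2}+h^2\sqrt{\Xi/t}\big),\qquad\|A\|\le CR\,\varepsilon\ell h^2.$$

Substitute these bounds into (2). The term containing $h^{3/2}$ contributes at most
$$CR\,\varepsilon\ell\sqrt\Xi\,\lambda^{-3/2}=CR\,\frac{\sqrt R}K\sqrt{\frac{\varepsilon\ell}\lambda}\le\frac{CR^{3/2}}K.$$
Every other term contributes at most $CR\,\varepsilon\ell\,\Xi/\lambda^2=CR^2/K^2$. Hence, on every run,
$$|W-1|\le CR^2/K.\tag{15}$$

*Step 3: importance sampling.* Fix the time variables. For each quantity $\xi$ in (a)–(d), we represent the conditional law of the run with a weight between $0$ and $\exp\{C(\mathcal K+d)-c\xi\}$. For (d), use Proposition 5. For (a)–(c), omit the sign reversals, include the factor $\prod_i(1+\omega_i)\le2^{n_0}$ in the weight, and apply Proposition 2. The alarms and the continuation are then drawn as usual.

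Choose one of the quantities uniformly and run its version. Multiply the weight by the number of quantities, and by the indicator that the chosen one is the first to attain $\xi^*$. This represents the law of the run with weight at most $\exp\{C_2(\mathcal K+d)-c_2\xi^*\}$, for absolute constants $C_2,c_2$.

A second representation draws each geometric variable with probabilities $\frac13(3/4)^k$ and changes nothing else. Its weight is $3^{n_0}(2/3)^{\mathcal K}$.

Choose between the two representations with a fair coin and double the weight. Retain the first only on the event $\{c_2\xi^*\ge2C_2\mathcal K\}$, and the second only on its complement. Since $n_0\le D$, the result represents the law of the run with a weight
$$0\le W_0\le\exp\{(C-cR)D\ell\}.\tag{16}$$

Finally, let $Y'$ be the endpoint of this run, and put $W'=W_0W\,\mathbb I\{|W-1|>1\}$. By (15), the indicator vanishes unless $R\ge c\sqrt K$. Therefore
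$$|W'|\le\sup_{R\ge c\sqrt K}CR^2\exp\{(C-cR)D\ell\}\le e^{-K_0D\ell}$$
when $K$ is large.

In each version, $\mathrm E\mathcal K\le4n_0$. The shifts move each $w_j$ by at most $|\mu|$, so $\mathrm ED^*\le C\lambda D$ still holds. By Propositions 4 and 5, the cost is at most $C\lambda D\le CD^2$. □

PROOF OF THEOREM 2. By scaling and translation, take $L=1$ and $x_0=0$. Put $R=\frac18\sqrt{dT/m}$. Then $R\ge16$, $R^2\le d/64$ and $d\ge2^{14}$.

Choose a smooth $\psi\ge0$ with compact support in $(0,4)$, $|\psi'|\le1$ and $\int\psi=2$. For $z\in\mathbf R^d$ and an integer $k\ge1$ with $4k+4\le R$, put
$$\alpha_{z,k}(x)=\psi(|x-z|-4k)\,\frac{x-z}{|x-z|}.$$
This drift is admissible, and is supported in the shell $\mathcal S(z,k)=\{4k<|x-z|<4k+4\}$. It is the gradient of a function equal to $0$ inside the shell and to $2$ outside. The function $\phi=\frac12(|\alpha_{z,k}|^2+\operatorname{div}\alpha_{z,k})$ is at least $-1/2$, and vanishes outside the ball of radius $R$ about $z$.

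We first bound the time that a Brownian bridge spends in that ball. A bridge of duration $t$ has variance at least $\frac12\min(s,t-s)$ per coordinate at time $s$. The Gaussian probability of a ball is largest when the ball is centred at the mean. So, whatever the endpoints and duration, the expected occupation time is at most
$$2\int_0^\infty\mathrm P[s|Z|^2\le2R^2]\,ds=\frac{4R^2}{d-2}\le\frac18,$$
where $Z$ is standard Gaussian. By the Markov property, the $j$th moment of the occupation time is at most $j!\,8^{-j}$. Hence $\exp(-\int\phi)$ has expectation at most $2$ under every bridge.

Suppose that $|z|>R$ and $|y-z|\le1$. By Girsanov's theorem and Itô's formula, the transition density from $0$ to $y$ under $\alpha_{z,k}$, divided by that of Brownian motion, equals
$$e^{-2}\,\mathrm E\Big[\exp\Big\{-\int_0^t\phi(B_s)\,ds\Big\}\,\Big|\,B_t=y\Big]\le2e^{-2}<\frac13.\tag{17}$$

Partition $\mathbf R^d$ into cubes of diameter $1$. Run the algorithm with $\alpha=0$, and write $\mathrm P_0$ for its law. Let $Y_1,\dots,Y_m$ be its output, put $Y_0=0$, and let $z_j$ be the centre of the cube containing $Y_j$.

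A run that makes no evaluation in $\mathcal S(z,k)$ is unchanged when the drift is replaced by $\alpha_{z,k}$. Exactness for both drifts and (17) therefore give, for $|z|>R$,
$$\mathrm P_0[z_j=z,\ \text{no evaluation in }\mathcal S(z,k)]\le\tfrac13\mathrm P_0[z_j=z].\tag{18}$$

Call $j$ *isolated* if $|Y_j-Y_i|>3R$ for all $i\ne j$, $0\le i\le m$. Since $\mathrm E|Z|^{-4}=1/\{(d-2)(d-4)\}\le2/d^2$, Markov's inequality gives
$$\mathrm P_0[j\text{ is not isolated}]\le2\sum_{l\ge1}\mathrm P[l|Z|^2\le9d/64]\le4\Big(\frac9{64}\Big)^2\frac{\pi^2}6<\frac13.$$
If $j$ is isolated, then $|z_j|>R$. Summing (18) over the cubes shows that, for each pair $(j,k)$, with probability at least $1/3$ the index $j$ is isolated and an evaluation is made in $\mathcal S(z_j,k)$.

The shells belonging to isolated indices are pairwise disjoint, and there are at least $R/8$ values of $k$. The cost is therefore at least $mR/24=\sqrt{m\,dT}/192$. □
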